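\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{lemmaA}{Lemma A}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\cs}{\mathrm{cs}}
\newcommand{\conn}{\mathrm{conn}}
\newcommand{\cosk}{\mathbf{cosk}}
\newcommand{\String}{\mathrm{String}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ad}{\operatorname{ad}}

\title{\v{C}ech cocycles for fractional Pontryagin classes --\\ A proof by lifting cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

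\begin{document}
\maketitle

\begin{abstract}
Fiorenza, Schreiber and Stasheff showed that Lie integration produces
\v{C}ech-Deligne cocycles for the differential classes $\frac12\hat{\mathbf p}_1$
of Spin bundles and $\frac16\hat{\mathbf p}_2$ of String 2-bundles. We give an
elementary proof that treats both classes at once. The data being integrated
form a section of an ordinary principal bundle over a skeleton of the \v{C}ech
nerve. Such a section lifts cycles from the base to the total space. By
Fubini's theorem, the holonomy of the cocycle is the integral of the
Chern-Simons form over the lifted cycle, and its integral class is the
obstruction to extending the section. The 2-form of a String connection is
needed only to show that one obstruction vanishes.
\end{abstract}

\tableofcontents

\section{Introduction}

For a principal bundle with connection, Cheeger and Simons \cite{CS} combine an
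integral characteristic class and its Chern-Weil form into one class in
differential cohomology. Brylinski and McLaughlin \cite{BM93,BM96} represent such
classes by \v{C}ech-Deligne cocycles, obtained by integrating over families of
simplices. Fiorenza, Schreiber and Stasheff \cite{FSS} derive cocycles of this
kind from the Lie integration of $L_\infty$-algebra cocycles. Their
\emph{$\infty$-Chern-Weil homomorphism} is a map between whole spaces of
cocycles, and it applies to String 2-bundles. Their main theorem identifies it,
in degrees 4 and 8, with differential refinements of $\frac12p_1$ and $\frac16p_2$.

The proof in \cite{FSS} is set in the local model structure on simplicial
presheaves; see also the accounts in \cite{FSaS,Schreiber}. It recognizes the
degree 4 class from its curvature and periods, with an appeal to the theorem of
Brylinski and McLaughlin, and it treats degree 8 by analogy. Here we compute the
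class directly, torsion included. There are three observations.

\begin{enumerate}
\item The cocycle to be integrated is a \emph{section} of an ordinary principal
bundle $P\to X$ over the $n$-skeleton of the \v{C}ech nerve.
\item A single chain map then identifies the result. It lifts $n$-cycles from
$X$ to $P$, and the holonomy is the integral of the Chern-Simons form over the
lift. In the next degree it shows that the integral class is the obstruction
class of the section.
\item A String cocycle gives a section over the 3-skeleton whose obstruction
cocycle is zero. That section extends over the 7-skeleton, and the 2-form can
then be forgotten.
\end{enumerate}

We use no result of \cite{FSS} or \cite{BM93,BM96}, only their definitions and
formulas. We need no model structure, no descent theorem for String bundles and
no strict model of the String 2-group. Beyond textbook material, the input for
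the fractional Pontryagin classes is Bott's computation of bundles over spheres.

The ingredients have precedents. Evaluating a differential character on cycles
lifted to a highly connected bundle is an idea of Cheeger and Simons \cite{CS};
see also Becker \cite{Becker}. The double complex that computes holonomy, and
integration over the simplices of the nerve, are in Dupont and Kamber \cite{DK}.
Obstruction cocycles are classical \cite{Steenrod}, and Kervaire \cite{Kervaire}
relates them to Pontryagin classes. Flat forms on simplices are traded for maps
to the group as in Henriques \cite{Henriques}, and it is remarked in
\cite[Section 3.9]{FSaS} that these maps determine the extended connection
forms. What we add is the short route from these ideas to the following theorem
of \cite{FSS}. The \emph{periods} of an $n$-cocycle on $\g$ are the integrals of
its left-invariant extension over spheres $S^n\to G$.

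\begin{theorem}\label{main}
Let $\U$ be a good open cover of a paracompact smooth manifold $X$. Let $\g$ be a
semisimple Lie algebra with simply connected group $G$. Normalize the Killing
form $\langle-,-\rangle$ so that the 3-cocycle $\mu_3$ in transgression with it
has integral periods.
\begin{itemize}
\item {\bf 1.} Lie integration of $\mu_3$ gives a map
\[
\check C(\U,\B G_\conn)\to\check C(\U,\B^3U(1)_\conn).
\]
It is $1/r$ times the Brylinski-McLaughlin construction for
$r\langle-,-\rangle$, for any integer $r\ge1$. In cohomology it is the refined
Chern-Weil homomorphism $H^1(X,G)_\conn\to\hat H^4(X,\Z)$ of
$\langle-,-\rangle$. For $\g=\so(N)$ and $\langle F,F\rangle=\frac12p_1(F)$ this
is the differential refinement $\frac12\hat{\mathbf p}_1$ of $\frac12p_1$.
\end{itemize}
Next let $\mu_7$ be a 7-cocycle on $\g$, unique up to scale in the sense that
$\dim H^7(\g)\le1$. For $\g=\so(N)$, with any $N\ge3$, take the cocycle in
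transgression with $\frac16p_2$. Regard $\mu_7$ as a cocycle on the string Lie
2-algebra $\g_{\mu_3}$.
\begin{itemize}
\item {\bf 2.} For a suitable normalization of $\mu_7$, its Lie integration
descends, up to homotopy, to a map
\[
\check C(\U,\B\String(G)_\conn)\to\check C(\U,\B^7U(1)_\conn).
\]
For $\g=\so(N)$ the induced map
\[
\tfrac16\hat{\mathbf p}_2:H^1(X,\String)_\conn\to\hat H^8(X,\Z)
\]
has curvature $\frac16p_2(F)$, its integral class is the class $\frac16p_2$ of
the String structure, and six times it is the Cheeger-Simons class $\hat p_2$.
\end{itemize}
\end{theorem}

The uniqueness of $\mu_7$ is taken for granted in \cite{FSS}, but it can fail,
for instance for $\so(8)$. Remark \ref{nonunique} removes this assumption for
compact $G$, subject to the necessary condition that the periods of $\mu_7$ be
commensurable.

\section{A review of differential characters}

Throughout, $G$ is a simply connected Lie group with Lie algebra $\g$. Recall that
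then $\pi_2(G)=0$. Chains are normalized singular chains, and in a manifold they
are smooth. For a $\g$-valued 1-form $A$ and a $G$-valued function $\phi$ we
write $A^\phi=\phi^{-1}A\phi+\phi^{-1}d\phi$.

\subsection{Chern-Simons forms}

Fix an odd $n\ge3$ and an invariant polynomial $\langle-\rangle$ of degree
$(n+1)/2$. The Weil algebra $\mathrm W(\g)$ is acyclic, so there is a
\emph{Chern-Simons element} $\cs$ with $d\,\cs=\langle-\rangle$, unique up to an
exact term. Its image $\mu$ in the Chevalley-Eilenberg algebra is the cocycle
\emph{in transgression} with $\langle-\rangle$. We regard $\mu$ as a
left-invariant form on $G$. Every $\g$-valued 1-form $A$ gives an $n$-form
$\cs(A)$, natural under pullback, with
\[
d\,\cs(A)=\langle F_A\rangle,\qquad \cs(\phi^{-1}d\phi)=\phi^*\mu .
\]

A map $\phi:\partial\Delta^{n+1}\to G$ is a section of the trivial bundle over
the boundary of $\Delta^{n+1}$. Collapsing the boundary by means of this section
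gives a bundle $Q_\phi$ over $S^{n+1}$. Every bundle over $S^{n+1}$ arises so.

\begin{lemma}\label{sphere}
For any connection on $Q_\phi$ we have
$\int_{S^{n+1}}\langle F\rangle=-\int_{\partial\Delta^{n+1}}\phi^*\mu$.
\end{lemma}
\begin{proof}
Both sides depend only on the homotopy class of $\phi$. So replace the simplex
by a disc $D$, take $\phi$ smooth, and extend it radially to a collar. Choose $A$
on $D$ equal to $\phi\,d(\phi^{-1})$ on the collar. There $A^\phi=0$, so $A$
defines a connection on $Q_\phi$. By Stokes' theorem
$\int_D\langle F_A\rangle=\int_{\partial D}(\phi^{-1})^*\mu$, and inversion acts
as $-1$ on $\pi_n(G)$.
\end{proof}

Call $\mu$ \emph{integral} if its periods are integers. Let $BG\langle n+1\rangle$
be the $n$-connected cover of $BG$. If $\mu$ is integral, then by the lemma and the
Hurewicz theorem $Q\mapsto\int_{S^{n+1}}\langle F\rangle$ defines a class
\[
u\in\mathrm{Hom}(\pi_{n+1}BG,\Z)=H^{n+1}(BG\langle n+1\rangle,\Z).
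\]

An element of $\hat H^{n+1}(X,\Z)$ is a \emph{differential character}: a
homomorphism $\chi$ from $n$-cycles to $\R/\Z$ such that
$\chi(\partial y)=\int_y\Omega$ for a form $\Omega$, its curvature. So $\chi$ is
determined by $\Omega$ and by its value on one cycle in each homology class.

Suppose that the real image of $w\in H^{n+1}(BG,\Z)$ is the Chern-Weil class of
$r\langle-\rangle$. The \emph{refined Chern-Weil homomorphism}
\cite[Theorem 2.2]{CS} is the unique natural assignment of a character
$\hat w$, with curvature $r\langle F_A\rangle$ and integral class $w(P)$, to each
bundle $\pi:P\to X$ with connection $A$. It satisfies
\begin{equation}\label{CSformula}
\hat w(\pi_*y)=r\int_y\cs(A)\mod\Z\qquad\text{for every $n$-cycle $y$ in $P$.}
\end{equation}
Indeed, $\pi^*P$ is trivial, with connection form $A$. Consider the connection
$tA$ on the trivial bundle over $[0,1]\times P$. At $t=0$ its character is pulled
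back from a point, so is zero. Evaluating on $\partial([0,1]\times y)$ gives
$\hat w(\pi_*y)=r\int_y\int_{[0,1]}\langle F_{tA}\rangle$. The inner integral comes
from a primitive of $\langle-\rangle$ in $\mathrm W(\g)$, so it differs from
$\cs(A)$ by an exact form.

\subsection{\v{C}ech-Deligne cocycles}

For $I=(i_0,\dots,i_k)$ put $U_I=U_{i_0}\cap\dots\cap U_{i_k}$. That $\U$ is good
means that each nonempty $U_I$ is diffeomorphic to a Cartesian space. Let $L$ be
the total complex of $L_{k,p}=\bigoplus_{I=(i_0,\dots,i_k)}C_p(U_I)$, with
\[
\partial(I,z)=\sum_j(-1)^j(\partial_jI,z)+(-1)^k(I,\partial z).
\]
The augmentation $\epsilon:L\to C_\bullet(X)$, which sends $(i,z)$ to $z$ and is
zero for $k>0$, is a quasi-isomorphism.

A \v{C}ech-Deligne cocycle of degree $n+1$ is given by forms
$\alpha_I\in\Omega^{n-k}(U_I)$, $0\le k\le n$, the functions being read modulo
$\Z$. Writing $\alpha_k$ for the part of \v{C}ech degree $k$, the conditions are
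\[
\delta\alpha_{k-1}+(-1)^kd\alpha_k=0\quad(1\le k\le n),\qquad
\nu:=\delta\alpha_n\ \text{ is integer valued.}
\]
Such a cocycle pairs with $L$ by $\alpha(I,z)=\int_z\alpha_I$. Under the standard
isomorphism of Deligne cohomology with $\hat H^{n+1}(X,\Z)$
\cite[Section 2]{DK}, it gives the character $\chi$ with curvature $d\alpha_0$ and
\begin{equation}\label{holonomy}
\chi(\epsilon\ell)=\alpha(\ell)\mod\Z\qquad\text{for every $n$-cycle $\ell$ of $L$.}
\end{equation}
The integral class of $\chi$ is the $v\in H^{n+1}(X,\Z)$ with
$\epsilon^*v=-[\nu]$. Here $\nu$ is viewed as a cochain on $L$ supported on
$L_{n+1,0}$.

\section{Differential Lie integration}

We first recall the objects of \cite{FSS}. They are simplicial presheaves on
Cartesian spaces $U$. For such a presheaf $S$, the cocycle space
$\check C(\U,S)$ is the simplicial set of maps from the \v{C}ech nerve
$\check C(\U)$ to $S$.
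\begin{itemize}
\item $\B G_\conn(U)$ is the nerve of the groupoid of $\g$-valued 1-forms on $U$
and gauge transformations $A\to A^h$.
\item $\B^nU(1)_\conn(U)$ corresponds under Dold-Kan to the Deligne complex
$C^\infty(U,\R/\Z)\to\Omega^1(U)\to\dots\to\Omega^n(U)$, in degrees $n,\dots,0$.
\item A $k$-simplex of $\exp_\Delta(\g)_\conn(U)$ is a $\g$-valued 1-form on
$\Delta^k\times U$ whose curvature $F$ is \emph{horizontal}: $\iota_vF=0$ for all
$v$ tangent to $\Delta^k$.
\item A $k$-simplex of $\cosk_mS$ is a compatible family of simplices of $S$, one
for each face of $\Delta^k$ of dimension at most $m$.
\end{itemize}
We allow all smooth forms on simplices. The forms with sitting instants used in
\cite{FSS} are among these, so our conclusions apply to the cocycles and lifts
considered there.

\subsection{Sections over skeleta}

\begin{definition}
For $0\le m\le\infty$, a $k$-simplex of $T_m(G)$ over $U$ is a pair $(A,\phi)$,
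where $A\in\Omega^1(U,\g)$ and $\phi:\mathrm{sk}_m\Delta^k\times U\to G$ is smooth
on each face. We identify $(A,\phi)$ with $(A^h,h^{-1}\phi)$ for
$h\in C^\infty(U,G)$.

Let $T_3^\circ(G)\subset T_3(G)$ consist of the simplices for which $\phi$ is
null-homotopic on the boundary of every 4-face.
\end{definition}

\begin{proposition}\label{normalform}
We have $T_0(G)=\B G_\conn$, and $(A,\phi)\mapsto A^\phi$ gives isomorphisms
$T_m(G)\cong\cosk_m\exp_\Delta(\g)_\conn$ for $m\ge2$.
\end{proposition}
\begin{proof}
A simplex $(A,\phi_0,\dots,\phi_k)$ of $T_0$ is the chain of gauge
transformations $\phi_{j-1}^{-1}\phi_j:A^{\phi_{j-1}}\to A^{\phi_j}$. This proves
the first claim.

Clearly $A^\phi$ has horizontal curvature. Conversely, a form $\mathcal A$ on
$\Delta^k\times U$ with horizontal curvature is flat on each simplex
$\Delta^k\times\{x\}$. Its component along these simplices is therefore
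$\phi^{-1}d_\Delta\phi$ for a smooth $\phi$, unique up to a left factor in
$C^\infty(U,G)$. Then $A=\mathcal A^{\phi^{-1}}$ has no component along
$\Delta^k$, and $\iota_vF_A=0$ says that $A$ is constant along $\Delta^k$. Hence
$T_\infty=\exp_\Delta(\g)_\conn$.

Finally, take a simplex of $\cosk_mT_\infty$. Since $m\ge2$, its vertices and
edges form a simplex $(A,\phi_0,\dots,\phi_k)$ of $T_0$. Each of its faces has a
unique representative with this $A$ and these vertex values. These
representatives glue to a simplex of $T_m$.
\end{proof}

Let a cocycle in $\B G_\conn$ describe the bundle $\pi:P\to X$ with connection $A$
and local sections $s_i$. A lift of it to $T_m(G)$ is then a family of smooth maps
over $X$
\[
s_I:\Delta^k\times U_I\to P,\qquad I=(i_0,\dots,i_k),\quad k\le m,
\]
which extends the $s_i$ and is compatible with faces and degeneracies. We call
this an \emph{$m$-section}. The 1-form on $\Delta^k\times U_I$ is $s_I^*A$.

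\begin{proposition}\label{fill}
The restriction $T_3(G)\to\B G_\conn$ is an acyclic Kan fibration over each $U$.
So is $T_7(G)\to T_3^\circ(G)$, provided that $\pi_4(G)=\pi_5(G)=\pi_6(G)=0$.
\end{proposition}
\begin{proof}
Consider a lifting problem for $T_{m'}\to T_m$ against
$\partial\Delta[k]\subset\Delta[k]$. Choose a representative of the given simplex
of $T_m$, and represent all faces compatibly with it. If $k\le m$ or $k>m'$, the
lift is already given. Otherwise we must extend a map
$\partial\Delta^k\times U\to G$ over $\Delta^k\times U$. By Lemma A in the appendix,
the only obstruction is its class in $\pi_{k-1}(G)$. In the first case $k\le3$ and
this group is zero. In the second case the class is zero for $k=4$ by the
definition of $T_3^\circ$, and for $k=5,6,7$ by hypothesis.
\end{proof}

The nerve $\check C(\U)$ is built by attaching cells $\Delta[k]\times U_I$ along
$\partial\Delta[k]\times U_I$. Lifting cell by cell shows that both maps induce
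acyclic Kan fibrations of cocycle spaces. These have sections, unique up to
homotopy.

\subsection{Integration over simplices}

Normalize fiber integration by $\int_z\int_{\Delta^k}\omega=\int_{\Delta^k\times z}\omega$
for chains $z$ in $U$. Stokes' theorem then reads
\begin{equation}\label{stokes}
\int_{\Delta^k}d\omega=\int_{\partial\Delta^k}\omega+(-1)^k\,d\!\int_{\Delta^k}\omega .
\end{equation}

\begin{proposition}\label{integrate}
If $\mu$ is integral, the forms $\alpha(A,\phi)=\int_{\Delta^k}\cs(A^\phi)$,
$k\le n$, define a morphism $T_n(G)\to\B^nU(1)_\conn$. Adding an exact term to
$\cs$ changes it by a homotopy.
\end{proposition}
\begin{proof}
The form $d\,\cs(A^\phi)=\langle F_A\rangle$ is pulled back from $U$, so its fiber
integral is zero for $k\ge1$. By \eqref{stokes}, a $k$-simplex $\sigma$ with
$1\le k\le n$ satisfies
\[
\sum_j(-1)^j\alpha(\partial_j\sigma)+(-1)^kd\alpha(\sigma)=0 .
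\]
For $k=n+1$ the alternating sum is $\int_{\partial\Delta^{n+1}}\phi^*\mu$, an
integer. On a degenerate simplex $\alpha$ vanishes, because the integrand is
pulled back from $\Delta^{k-1}\times U$. So $(-1)^{k(k-1)/2}\alpha$ is a chain map
from the normalized chains of $T_n(G)(U)$ to the Deligne complex. By Dold-Kan this
is the required morphism. If $d\beta$ is added to $\cs$, then by \eqref{stokes}
the forms $\int_{\Delta^k}\beta(A^\phi)$ give, up to sign, a chain homotopy.
\end{proof}

Through Proposition \ref{normalform}, this is the \emph{Lie integration} of $\mu$
defined in \cite[Section 5.2]{FSS}. It sends an $n$-section $s$ to the
\v{C}ech-Deligne cocycle
\begin{equation}\label{cocycle}
\alpha_I=\int_{\Delta^k}s_I^*\cs(A),\qquad\text{with}\qquad
\nu_I=\int_{\partial\Delta^{n+1}}\phi_I^*\mu .
\end{equation}
In the second formula $I$ has $n+2$ entries, and
$\phi_I:\partial\Delta^{n+1}\to P_x\cong G$ is given by $s$ at any point
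$x\in U_I$.

\section{The $\infty$-Chern-Weil homomorphism}

\subsection{The character of a section}

Let $Z$ be the space glued from all the $\Delta^k\times U_I$ along faces, and let
$Z^m$ be the part with $k\le m$. The projection $q:Z\to X$ is a homotopy
equivalence \cite{Segal,DI}. The pair $(Z,Z^m)$ is $m$-connected, since up to
homotopy each $\Delta^k\times U_I$ is a $k$-cell.

An $m$-section is a section of $q^*P$ over $Z^m$. So $q^*P$ is classified by a map
of pairs $(Z,Z^m)\to(BG,*)$. For $m=n$ this map lifts, uniquely up to homotopy, to
\[
f_s:(Z,Z^n)\to(BG\langle n+1\rangle,*).
\]

\begin{theorem}\label{character}
Let $\mu$ be integral, let $s$ be an $n$-section of $(P,A)$, and let $\chi_s$ be
the character of the cocycle \eqref{cocycle}.
\begin{enumerate}
\item The curvature of $\chi_s$ is $\langle F_A\rangle$.
\item If the real image of $w\in H^{n+1}(BG,\Z)$ is the Chern-Weil class of
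$r\langle-\rangle$, with $r\in\Z$, then $r\chi_s=\hat w$.
\item The integral class of $\chi_s$ is $f_s^*u$, under $H^\bullet(X)\cong H^\bullet(Z)$.
\end{enumerate}
\end{theorem}
\begin{proof}
The first claim is $d\,\cs(s_i^*A)=\langle F_A\rangle$. For the others, use the
Eilenberg-Zilber shuffle product to define
\[
\kappa:L\to C_\bullet(Z),\qquad\kappa(I,z)=\Delta^k\times z .
\]
This is a chain map, by the formula for the boundary of a product. Moreover
$q_*\kappa=\epsilon$, because for $k>0$ every simplex of $\Delta^k\times z$
projects to a degenerate simplex of $X$.

Let $\ell$ be an $n$-cycle of $L$. Then $\kappa\ell$ lies in $Z^n$, so
$y=s_*\kappa\ell$ is a smooth $n$-cycle in $P$, with $\pi_*y=\epsilon\ell$. By
Fubini's theorem $\alpha(\ell)=\int_y\cs(A)$. Thus \eqref{holonomy} becomes
\begin{equation}\label{key}
\chi_s(\pi_*y)=\int_y\cs(A)\mod\Z .
\end{equation}
By \eqref{CSformula}, the characters $r\chi_s$ and $\hat w$ agree on all cycles
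$\epsilon\ell$. These represent all of $H_n(X)$, and the curvatures agree. This
proves the second claim.

Represent $f_s^*u$ by a cocycle $e$ that vanishes on $Z^n$. Then $\kappa^*e$
vanishes on $L_{k,p}$ for $k\le n$. Its value on a generator $(I,x)$ of
$L_{n+1,0}$ is the value of $u$ on the restriction of $f_s$ to
$(\Delta^{n+1},\partial\Delta^{n+1})\times\{x\}$. That restriction classifies
$Q_{\phi_I}$, so by Lemma \ref{sphere} the value is $-\nu_I$. Hence
$\kappa^*e=-\nu$. Since $q_*\kappa=\epsilon$, this is the third claim.
\end{proof}

\begin{remark}
No other natural refinement of $u$ is possible. Suppose that a natural rule assigns
a character $\chi'$ of curvature $\langle F_A\rangle$ to each bundle with
connection and homotopy class of lifts to $BG\langle n+1\rangle$. The homology
class of $\kappa\ell$ in $Z^n$ comes from a finite complex, hence, by thickening,
from an open manifold $Y$. Deform $Y\to Z^n\to P$ to a smooth map. This map
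trivializes the pullback of $P$ together with its lift. So the proof of
\eqref{CSformula} gives $\chi'(\pi_*y)=\int_y\cs(A)$ for cycles $y$ coming from
$Y$. The difference of the two sides depends only on the class of $y$ in
$H_n(P)$. By \eqref{key}, $\chi'=\chi_s$.
\end{remark}

\subsection{Examples: proof of the main theorem}

Let $K$ be the universal cover of $\mathrm{SL}(M,\R)$, with $M\ge9$. It is homotopy
equivalent to $\Spin(M)$. The Pontryagin polynomials $p_1$ and $p_2$ on its Lie
algebra are the terms of degrees 2 and 4 in $\det(1+x/2\pi)$. We use the following
results of Bott \cite{Bott,BottMilnor}; see also \cite{Kervaire}.
\begin{itemize}
\item $\pi_3(K)=\pi_7(K)=\Z$ and $\pi_4(K)=\pi_5(K)=\pi_6(K)=0$.
\item On generators of $\pi_4(BK)$ and $\pi_8(BK)$, the classes $p_1$ and $p_2$
take the values $\pm2$ and $\pm6$.
\end{itemize}
Thus $BK\langle4\rangle=BK$ and $BK\langle8\rangle=B\String$. By Lemma
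\ref{sphere}, the polynomials $\frac12p_1$ and $\frac16p_2$ transgress to integral
cocycles. Their classes $u$ are the generators $\frac12p_1\in H^4(BK,\Z)$ and
$\frac16p_2\in H^8(B\String,\Z)$. For $\Spin(N)$ the fractional classes are
defined by stabilizing, that is, by means of $\Spin(N)\to K$.

\paragraph{The circle 3-bundle of a $G$-connection.}
Propositions \ref{fill} and \ref{integrate} give
\[
\check C(\U,\B G_\conn)\xleftarrow{\ \sim\ }\check C(\U,T_3(G))
\longrightarrow\check C(\U,\B^3U(1)_\conn).
\]
A section of the left map gives the map in part 1 of Theorem \ref{main}.

To make it explicit, write $s_I=s_{i_0}\hat g_I$ and $A_i=s_i^*A$. Then
$\hat g_{ij}$ is a family of paths from $1$ to the transition function $g_{ij}$.
The triangle $\hat g_{ijk}$ has sides $\hat g_{ij}$, $\hat g_{ik}$ and
$g_{ij}\hat g_{jk}$. The tetrahedron $\hat g_{ijkl}$ has faces $\hat g_{ijk}$,
$\hat g_{ijl}$, $\hat g_{ikl}$ and $g_{ij}\hat g_{jkl}$. The cocycle
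\eqref{cocycle} is
\[
\Big(\cs(A_i),\ \int_{\Delta^1}\cs\big(A_i^{\hat g_{ij}}\big),\
\int_{\Delta^2}\cs\big(A_i^{\hat g_{ijk}}\big),\
\int_{\Delta^3}\hat g_{ijkl}^*\mu_3\bmod\Z\Big).
\]
This is the Brylinski-McLaughlin formula \cite[Section 4]{BM96} for
$\langle-,-\rangle$, in the form recalled in \cite[Section 5.3]{FSS}. It is linear
in the polynomial and in the chains of integration. Multiplying either by $r$
multiplies the cocycle by $r$.

Since $BG$ is 3-connected, $u$ lies in $H^4(BG,\Z)$, and it is the unique
integral lift of the Chern-Weil class of $\langle-,-\rangle$. Theorem
\ref{character} with $w=u$ and $r=1$ gives $\chi_s=\hat u$. For $\so(N)$ with the
stated normalization, $u=\frac12p_1$. This proves part 1.

\paragraph{The circle 7-bundle of a String connection.}
The Chevalley-Eilenberg algebra of $\g_{\mu_3}$ has one extra generator $b$ of
degree 2, with $db=-\mu_3$. A simplex of $\exp_\Delta(\g_{\mu_3})_\conn$ is
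therefore a simplex $A^\phi$ of $\exp_\Delta(\g)_\conn$ together with a 2-form $B$
on $\Delta^k\times U$ whose curvature 3-form is horizontal. All that we use of
this condition is
\begin{equation}\label{string}
dB=-\phi^*\mu_3\qquad\text{on each }\Delta^k\times\{x\}.
\end{equation}
This holds both for the curvature $dB+\mu_3(A^\phi)$ and for its variant
$dB+\cs(A^\phi)$. As in \cite{FSS}, String 2-bundles are described by the
3-coskeleton:
\[
\B\String(G)_\conn=\cosk_3\exp_\Delta(\g_{\mu_3})_\conn .
\]
The Lie integration of $\mu_7$ is defined on the 7-coskeleton, by forgetting $B$
and applying Proposition \ref{integrate}. We have to descend it to the
3-coskeleton.

Let $\cs^K$ be a Chern-Simons element for $\frac16p_2$ on $\mathfrak{sl}(M,\R)$,
with cocycle $\mu^K$. Call a representation $\rho:\g\to\mathfrak{sl}(M,\R)$
\emph{admissible} if its trace form is a multiple of $\langle-,-\rangle$. It
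integrates to $\rho:G\to K$. We can always arrange $M\ge9$ by adding trivial
summands.

\begin{proposition}\label{descend}
For admissible $\rho$, forgetting $B$ and applying $\rho$ gives a commutative
diagram
\[
\xymatrix{
\cosk_7\exp_\Delta(\g_{\mu_3})_\conn\ar[r]\ar[d]&T_7(K)\ar[r]\ar@{->>}[d]^{\wr}&\B^7U(1)_\conn\\
\B\String(G)_\conn\ar[r]&T_3^\circ(K)
}
\]
whose top row is the Lie integration of $\rho^*\mu^K$. Hence this integration
descends, up to homotopy, to a map
$\check C(\U,\B\String(G)_\conn)\to\check C(\U,\B^7U(1)_\conn)$.
\end{proposition}
\begin{proof}
We must check that the bottom map lands in $T_3^\circ(K)$. On the boundary of a
4-face, \eqref{string} and Stokes' theorem give
$\int_{\partial\Delta^4}\phi^*\mu_3=0$. The transgression of $p_1$ pulls back
along $\rho$ to a multiple of $\mu_3$, so its period on $\rho\phi$ is zero. Its
periods detect $\pi_3(K)=\Z$, by Lemma \ref{sphere} and Bott's result. So
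$\rho\phi$ is null-homotopic on $\partial\Delta^4$.

The top row integrates $\cs^K((\rho A)^{\rho\phi})=(\rho^*\cs^K)(A^\phi)$, as
claimed. By Proposition \ref{fill}, the right vertical map induces an acyclic Kan
fibration of cocycle spaces. A section of it gives the descended map, and any two
lifts through it are homotopic.
\end{proof}

Let $\g=\so(N)$ and let $\rho$ be the standard representation, which is
admissible and has $\rho^*\mu^K=\mu_7$. The proposition gives the map in part 2. It
takes the 3-section contained in a String cocycle, extends it to a 7-section $s$
of the associated $K$-bundle, and forms $\chi_s$. By Theorem \ref{character}, with
$w=p_2$ and $r=6$, the character $\chi_s$ has curvature $\frac16p_2(F_A)$,
satisfies $6\chi_s=\hat p_2$, and has integral class $f_s^*(\frac16p_2)$.

It remains to see that $f_s$ is the given String structure, that is, the
trivialization of $\frac12p_1$ that $B$ defines. For the degree 4 cocycle of the
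3-section, \eqref{string} gives $\alpha_3=-\delta\int_{\Delta^2}B$ as real
cochains. So the integral cocycle $\nu=\delta\alpha_3$ is zero, and $B$ trivializes
it by the zero cochain. The String structure is thus a lift of the classifying map
$(Z,Z^3)\to(BK,*)$ to $B\String$ \emph{relative to $Z^3$}. Such a lift is unique
up to homotopy, because the fiber of $B\String\to BK$ is $K(\Z,3)$ and
$H^3(Z,Z^3;\Z)=0$. Since $s$ extends the 3-section, $f_s$ is such a lift. This
proves part 2 for $\so(N)$.

\paragraph{Other semisimple Lie algebras.}
Let $\dim H^7(\g)\le1$. It suffices to find an admissible $\rho$ such that, after
rescaling, $\mu_7=\rho^*\mu^K+d\beta$. For then we lift $\beta$ to
$\mathrm W(\g)$, take $\rho^*\cs^K+d\beta$ as Chern-Simons element, and apply
Propositions \ref{descend} and \ref{integrate}.

If $\mu_7$ is exact, take $\rho$ trivial. Otherwise take $\rho=\ad$, whose trace
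form is the Killing form. (If the simple ideals are normalized separately, with
positive rational ratios, repeat their adjoint representations with suitable
multiplicities.) We must show that $\ad^*\mu^K$ is not exact.

Transgression kills decomposable invariant polynomials, and $H^\bullet(\g)$ is the
exterior algebra on the transgressions of the generators \cite[Chapter VI]{GHV}.
These have odd degrees $\ge3$, so $H^7(\g)$ is the space of quartic invariants
modulo decomposables. As it is one-dimensional, exactly one simple ideal of
$\g\otimes\mathbb C$ has a quartic generator. By the table of degrees of invariants,
this ideal is one of the following algebras of $l\times l$ matrices, and the
generator is $\tr x^4$:
\[
\mathfrak{sl}_l\ \ (l\ge4),\qquad\so_l\ \ (l\ge5,\ l\ne8),\qquad
\mathfrak{sp}_l\ \ (l\ge4).
\]
Modulo decomposables, $p_2(\ad x)$ is a nonzero multiple of $\tr(\ad x)^4$.
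Computing on $V\otimes V^*$, $\Lambda^2V$ and $S^2V$, where $V=\mathbb C^l$, we
find that the latter is $2l$, $l-8$ and $l+8$ times $\tr x^4$, respectively. None
of these factors is zero. This completes the proof of Theorem \ref{main}.
\hfill$\square$

\begin{remark}
The passage to $K$ matters for general $G$. If $\pi_5(G)\ne0$, as for
$G=\mathrm{SU}(4)$, then the left vertical map in Proposition \ref{descend} is not
an acyclic fibration, so one cannot simply lift through it. Where a lift does
exist, the diagram shows that integrating it gives the class constructed here.
\end{remark}

\begin{remark}\label{nonunique}
If $G$ is compact, the first assertion of part 2 holds for every $\mu_7$ with
commensurable periods, whatever the dimension of $H^7(\g)$.

For a real representation $V$, let $t(V)\in H^7(\g)$ be the transgression of
$\frac16p_2(V)$. It is integral, and it is a fixed nonzero multiple of the
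transgression of $\tr_Vx^4$. These traces span the quartic invariants
\cite[VIII, \S8.3]{Bourbaki}. Classes in $H^7(\g)=H^7(G,\R)$ are primitive, hence
determined by their periods (Cartan-Serre). So a nonzero multiple of $[\mu_7]$ is
an integer combination of classes $t(V)$.

Since $\tr_{S^2V}e^x-\tr_{\Lambda^2V}e^x=\tr_Ve^{2x}$, the representations $S^2V$
and $\Lambda^2V\oplus V^{\oplus4}$ have the same trace form, and their classes
differ by $12\,t(V)$. On each simple ideal this trace form is a rational multiple
of the Killing form. So both become admissible after we take equally many copies
of each and add the same adjoint representations of simple ideals to both. Now
apply Proposition \ref{descend}, and form integer combinations of the resulting
maps to the simplicial abelian group $\check C(\U,\B^7U(1)_\conn)$.
\end{remark}

\section*{Appendix: Smooth extension over a simplex}
\addcontentsline{toc}{section}{Appendix: Smooth extension over a simplex}

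\begin{lemmaA}
Let $U$ be a Cartesian space and let $\phi:\partial\Delta^k\times U\to G$ be smooth
on each face. If $\phi$ is null-homotopic on some $\partial\Delta^k\times\{x\}$,
then it extends to a smooth map $\Delta^k\times U\to G$.
\end{lemmaA}
\begin{proof}
Since $U$ is contractible, $\phi$ extends continuously over $\Delta^k\times U$,
and hence over $\R^k\times U$. It also extends smoothly near each point of
$\partial\Delta^k\times U$. Indeed, locally the simplex is given by
$t_1,\dots,t_a\ge0$, and in a chart of $G$ the sum
\[
\sum_{\emptyset\ne J\subset\{1,\dots,a\}}(-1)^{|J|+1}\,
\phi\big|_{t_j=0\ \text{for}\ j\in J}
\]
is smooth. It equals $\phi$ on the face $t_i=0$, where the terms for $J$ and
$J\cup\{i\}$ cancel in pairs and only $J=\{i\}$ remains. By the Whitney
approximation theorem, a map from a closed subset of a manifold that extends
continuously, and extends smoothly near each of its points, has a smooth
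extension \cite[Corollary 6.27]{Lee}.
\end{proof}

\addcontentsline{toc}{section}{References}
\begin{thebibliography}{99}

\bibitem{Becker} C.~Becker, \emph{Cheeger-Chern-Simons theory and differential
String classes}, arXiv:1404.0716.

\bibitem{Bott} R.~Bott, \emph{The stable homotopy of the classical groups},
Ann. of Math. 70 (1959), 313--337.

\bibitem{BottMilnor} R.~Bott and J.~Milnor, \emph{On the parallelizability of the
spheres}, Bull. Amer. Math. Soc. 64 (1958), 87--89.

\bibitem{Bourbaki} N.~Bourbaki, \emph{Lie groups and Lie algebras, Chapters 7--9},
Springer, 2005.

\bibitem{BM93} J.-L.~Brylinski and D.~A.~McLaughlin, \emph{A geometric construction
of the first Pontryagin class}, in: Quantum Topology, World Scientific, 1993,
209--220.

\bibitem{BM96} J.-L.~Brylinski and D.~A.~McLaughlin, \emph{\v{C}ech cocycles for
characteristic classes}, Comm. Math. Phys. 178 (1996), 225--236.

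\bibitem{CS} J.~Cheeger and J.~Simons, \emph{Differential characters and geometric
invariants}, in: Geometry and Topology, Lecture Notes in Math. 1167, Springer,
1985, 50--80.

\bibitem{DI} D.~Dugger and D.~C.~Isaksen, \emph{Topological hypercovers and
$\mathbb A^1$-realizations}, Math. Z. 246 (2004), 667--689.

\bibitem{DK} J.~L.~Dupont and F.~W.~Kamber, \emph{Gerbes, simplicial forms and
invariants for families of foliated bundles}, Comm. Math. Phys. 253 (2005),
253--282; arXiv:math/0308076.

\bibitem{FSaS} D.~Fiorenza, H.~Sati and U.~Schreiber, \emph{Multiple M5-branes,
String 2-connections, and 7d nonabelian Chern-Simons theory}, arXiv:1201.5277.

\bibitem{FSS} D.~Fiorenza, U.~Schreiber and J.~Stasheff, \emph{\v{C}ech cocycles
for differential characteristic classes: an $\infty$-Lie theoretic construction},
Adv. Theor. Math. Phys. 16 (2012), 149--250; arXiv:1011.4735.

\bibitem{GHV} W.~Greub, S.~Halperin and R.~Vanstone, \emph{Connections, curvature,
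and cohomology, Vol.~III}, Academic Press, 1976.

\bibitem{Henriques} A.~Henriques, \emph{Integrating $L_\infty$-algebras},
Compos. Math. 144 (2008), 1017--1045.

\bibitem{Kervaire} M.~A.~Kervaire, \emph{A note on obstructions and characteristic
classes}, Amer. J. Math. 81 (1959), 773--784.

\bibitem{Lee} J.~M.~Lee, \emph{Introduction to smooth manifolds}, 2nd ed.,
Springer, 2013.

\bibitem{Schreiber} U.~Schreiber, \emph{Differential cohomology in a cohesive
$\infty$-topos}, arXiv:1310.7930.

\bibitem{Segal} G.~Segal, \emph{Classifying spaces and spectral sequences},
Publ. Math. IH\'ES 34 (1968), 105--112.

\bibitem{Steenrod} N.~Steenrod, \emph{The topology of fibre bundles}, Princeton
University Press, 1951.

\end{thebibliography}
\end{document}
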